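\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\kkk}{\mathcal{K}}
\newcommand{\llll}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title[Uniform factorization and the approximation property]{Uniform factorization of weakly compact operators and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

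\begin{abstract}
Let $X$ and $Y$ be separable Banach spaces such that $Y$ or $X^*$ has the approximation property. We prove that every set of weakly compact operators from $X$ to $Y$ which is analytic in the strong operator topology factors isometrically through one reflexive space with a monotone basis. The approximation property is the exact hypothesis. More generally, an analytic set of operators between arbitrary separable spaces factors through one reflexive space with a basis as soon as each of its members factors through such a space, and the same holds for spaces with shrinking bases. Finally, we show that uniform factorization can fail for a fixed pair of spaces even when no basis is required.
\end{abstract}

\maketitle

\section{Introduction}

An operator $T:X\to Y$ \emph{factors through} a Banach space $Z$ if $T=BA$ for some bounded operators $A:X\to Z$ and $B:Z\to Y$. It factors \emph{isometrically} if we can also arrange that $\|A\|\|B\|=\|T\|$. By the theorem of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP}, the operators which factor through reflexive spaces are the weakly compact ones. Two refinements concern us here. One may ask that the reflexive space have a basis, and one may ask that a single space serve a whole set of operators.

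For identity operators this is a question about complementably universal spaces. Argyros and Dodos \cite{AD} proved that the members of an analytic set of reflexive spaces with bases embed complementably into one reflexive space with a basis, and Kurka \cite{Ku} obtained an isometric version for monotone bases. Beanland and Freeman \cite{BF} carried the question over to operators. They showed that if $X$ is separable, and $Y$ has a shrinking basis or is isomorphic to $C(2^\nn)$, then every analytic set of weakly compact operators from $X$ to $Y$ factors through one reflexive space with a basis. Antunes, Beanland and Braga \cite{ABB} added the cases in which $Y$ has an unconditional basis, $Y=L_1$, or $Y^*$ is separable and $X^*$ has a shrinking or unconditional basis. For a general range space with a basis the problem was open even for a single operator until recently, when A.~Acuaviva and P.~Acuaviva \cite[Theorem 8.1]{AA} proved that each weakly compact operator into a separable space with the bounded approximation property factors through a reflexive space with a basis. That space depends on the operator.

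Our aim is to find the exact hypothesis for uniform factorization. It turns out to be the approximation property.

\begin{thm}\label{thmAP}
Let $X$ and $Y$ be separable Banach spaces.
\begin{itemize}
\item[(a)] Suppose that $Y$ or $X^*$ has the approximation property. For every set $\aaa$ of weakly compact operators from $X$ to $Y$ which is analytic in the strong operator topology, there is a reflexive space with a monotone basis through which every $T\in\aaa$ factors isometrically.
\item[(b)] If $Y$ fails the approximation property, then some compact operator from a separable space into $Y$ factors through no reflexive space with a basis. If $X^*$ fails it, the same is true of some compact operator from $X$ into a separable space.
\end{itemize}
\end{thm}

The approximation property is strictly weaker than its bounded version \cite{FJ}, so part (a) goes beyond \cite{AA} even when $\aaa$ is a singleton. We deduce it from a theorem with no hypothesis on the spaces. Call $T:X\to Y$ \emph{weakly approximable} if there are finite rank operators $S_n:X\to Y$ with
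$$x^{**}(S_n^*y^*)\longrightarrow x^{**}(T^*y^*)\qquad\text{for all }x^{**}\in X^{**},\ y^*\in Y^*.$$
Let $\llll$ be the standard Borel space of all operators between separable Banach spaces, whose definition is recalled in Section 2. The domains and ranges of the members of a subset of $\llll$ may vary.

\begin{thm}\label{thmW}
Let $\aaa\subset\llll$ be an analytic set of weakly compact operators. There is a reflexive space $Z$ with a monotone basis such that the following are equivalent for $T\in\aaa$.
\begin{itemize}
\item[(a)] $T$ factors through some space with a shrinking basis.
\item[(b)] $T$ is weakly approximable.
\item[(c)] $T$ factors isometrically through $Z$.
\end{itemize}
\end{thm}

Every basis of a reflexive space is shrinking. Thus, if each member of an analytic set factors through a reflexive space with a basis, then one such space works for all of them. The same proof extends the second theorem of \cite{BF}, which treats the range space $C(2^\nn)$.

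\begin{thm}\label{thmSD}
Let $\aaa\subset\llll$ be an analytic set of operators whose adjoints have separable range. There is a space $Z$ with a monotone shrinking basis such that conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thmW} are equivalent for $T\in\aaa$.
\end{thm}

One might hope to remove the approximation property from Theorem \ref{thmAP} by asking only for a separable reflexive space. This is possible if factorization through subspaces is allowed \cite{BC}. Johnson and Szankowski \cite{JS} showed that no separable space factors all compact operators, but that does not decide the matter for fixed $X$ and $Y$, where every operator factors through $X$. We show that the hope is false. Below, $C_1$ is Johnson's $\ell_1$-sum of a dense sequence of finite dimensional spaces \cite{J1}.

\begin{thm}\label{thmNo}
The following are equivalent for a separable Banach space $Y$.
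\begin{itemize}
\item[(a)] The identity of $Y$ can be approximated, uniformly on compact sets, by weakly compact operators.
\item[(b)] All compact operators into $Y$ factor through one separable reflexive space.
\item[(c)] All compact operators from $C_1$ to $Y$ factor through one separable reflexive space.
\end{itemize}
Moreover, there is a separable space $X$ such that the weakly compact operators on $X$ form a Borel set, and no space with separable dual factors all of them.
\end{thm}

The proofs in \cite{BF} use a basis of $Y$. In Section 3 we instead expand each operator in a series of rank one operators whose adjoints converge strongly. On its face this convergence is a coanalytic condition. We replace it by a Borel one, by comparing the partial sums with approximations in $C(2^\nn)$ that come from the selection method of Ghoussoub, Maurey and Schachermayer \cite{GMS}. As in \cite{BF}, we use that method in the parametrized form of Dodos and Ferenczi \cite{DF}. In Section 4 we arrange the expansions along a tree and interpolate once. This follows the scheme of \cite{AD}, but we give the construction in full. Section 5 proves Theorem \ref{thmNo}, and Section 6 contains applications.

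\section{Preliminaries}

Banach spaces are real, and ``strongly'' refers to the strong operator topology. We write $\llll(X,Y)$ and $\kkk(X,Y)$ for the bounded and the compact operators. For a Polish space $E$, the nonempty compact subsets of $E$ with the Vietoris topology form a Polish space $K(E)$. We use \cite{Ke} for descriptive set theory. In particular, every nonempty analytic subset of a Polish space is a continuous image of $\NN=\nn^\nn$.

Let $SB$ be the standard Borel space of closed subspaces of $C(2^\nn)$. Fix Borel maps $d_k:SB\to C(2^\nn)$ such that $(d_k(X))_k$ is a dense sequence in $B_X$. Following \cite{BF}, we identify an operator $T:X\to Y$, where $X,Y\in SB$, with the triple $(X,Y,(Td_k(X))_k)$. A triple $(X,Y,(w_k))$ arises in this way if and only if all $w_k$ lie in $Y$ and, for some $m\in\nn$,
\begin{equation}\label{code}
\Big\|\sum a_kw_k\Big\|\le m\Big\|\sum a_kd_k(X)\Big\|\quad\text{for all finitely supported rational }(a_k).
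\end{equation}
These triples form a Borel set $\llll\subset SB\times SB\times C(2^\nn)^\nn$. For fixed $X$ and $Y$, the inclusion of $\llll(X,Y)$ into $\llll$ is Borel for the strong operator topology, so it preserves analytic sets.

For $T\in\llll$ define $\widehat T:\ell_1\to C(2^\nn)$ by $\widehat Te_k=Td_k(X)$. Then $\widehat T=iTq$, where $q:\ell_1\to X$ is a metric surjection and $i$ is the inclusion of $Y$. The maps $i$, $q^*$, $i^{**}$ are isometries and $q$, $i^*$, $q^{**}$ are onto. Hence $\|\widehat T\|=\|T\|$, and for operators from $X$ to $Y$ we have $T_n\to T$ strongly if and only if $\widehat T_n\to\widehat T$ strongly. The same holds for the adjoints and for the second adjoints.

A bounded, pointwise null sequence in a space $C(\Omega)$, with $\Omega$ compact, is weakly null. We use this several times, in particular as in \cite{Ka}. Give $\Omega=B_{X^{**}}\times B_{Y^*}$ the product of the weak$^*$ topologies and put $f_S(x^{**},y^*)=x^{**}(S^*y^*)$. Then $S\mapsto f_S$ is a linear isometry of $\kkk(X,Y)$ into $C(\Omega)$. By the uniform boundedness principle,
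\begin{equation}\label{kalton}
S_n\in\kkk(X,Y),\quad f_{S_n}\to0\text{ pointwise}\quad\Longrightarrow\quad S_n\to0\text{ weakly in }\kkk(X,Y).
\end{equation}

We need three published theorems.

\begin{thm}[{\cite[Lemma 1]{DFJP}}]\label{dfjp}
Let $W$ be a bounded convex symmetric subset of a Banach space $E$, and let $\|\cdot\|_m$ be the gauge of $2^mW+2^{-m}B_E$. Let $Z$ consist of those $z\in E$ for which $\|z\|_Z=(\sum_{m\ge1}\|z\|_m^2)^{1/2}$ is finite. Then $Z$ is a Banach space, $W\subset B_Z$, the inclusion $j:Z\to E$ is bounded, and $j^{**}$ is one-to-one. The space $Z$ is reflexive if and only if $W$ is relatively weakly compact.
\end{thm}

Consequently a weakly compact operator $T$ into a separable space can be written as $T=JA$ through a separable reflexive space, with $J$ compact if $T$ is compact. In particular $T^*$ has separable range.

\begin{thm}[\cite{LNO}]\label{lno}
If $Y$ has the approximation property, then every weakly compact operator $T:X\to Y$ is in the strong closure of the finite rank operators of norm at most $\|T\|$.
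\end{thm}

A metric $\rho$ on $2^\nn$ is a \emph{fragmentation} if every nonempty closed set has nonempty relatively open subsets of arbitrarily small $\rho$-diameter. Here ``closed'' and ``open'' refer to the usual topology.

\begin{thm}[{\cite{GMS,DF}; see \cite[Theorem 5.8]{Do}}]\label{select}
Let $\Theta$ be a standard Borel space, and let $(\rho_p)_{p\in\Theta}$ be fragmentations on $2^\nn$ such that $(p,t,t')\mapsto\rho_p(t,t')$ is Borel. There is a Borel map $(p,K)\mapsto s_p(K)$ from $\Theta\times K(2^\nn)$ to $2^\nn$ such that $s_p(K)\in K$, and $\rho_p(s_p(K_n),s_p(K))\to0$ whenever $(K_n)$ decreases to $K$.
\end{thm}

\section{Parametrized expansions}

\begin{notation}
Let $T:X\to Y$ be a member of $\llll$ of norm one.
\begin{itemize}
\item[(a)] An \emph{expansion} of $T$ is a sequence of nonzero $x_n^*\in X^*$ and norm one $y_n\in Y$ whose partial sums $T_n=\sum_{i\le n}x_i^*\otimes y_i$ satisfy the following.
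\begin{itemize}
\item[(E1)] $\|T_n\|<1$ for all $n$.
\item[(E2)] $T_n\to T$ and $T_n^*\to T^*$ strongly.
\item[(E3)] If $T$ is weakly compact, then $T_n^{**}\to T^{**}$ strongly.
\end{itemize}
\item[(b)] The \emph{profile} of the expansion is the point $\lambda=(y_n,K_n)_n$ of the Polish space $\Pi=\prod_n\big(C(2^\nn)\times K(\ell_1^n)\big)$, where
$$K_n=\overline{\{(x_i^*(x))_{i\le n}:x\in B_X\}}=\{(x^{**}(x_i^*))_{i\le n}:x^{**}\in B_{X^{**}}\}.$$
\item[(c)] We regard $K_n$ as a subset of $c_{00}$ and put $W_\lambda=\bigcup_nK_n$. Let $\pi_l$ be the projection of $c_{00}$ onto the first $l$ coordinates, with $\pi_0=0$.
\item[(d)] $E_\lambda$ is the completion of $c_{00}$ under $\|a\|_\lambda=\max_m\|\sum_{i\le m}a_iy_i\|$.
\end{itemize}
\end{notation}

Note that $|a_i|\le2\|a\|_\lambda$ and that $\pi_lK_n=K_l$ for $1\le l\le n$. The set $W_\lambda$ is symmetric, is invariant under each $\pi_l$, and lies in the unit ball of $E_\lambda$.

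\begin{lem}\label{single}
Let $\lambda$ be the profile of an expansion of $T$.
\begin{itemize}
\item[(a)] If $a^k\in W_\lambda$ and $l_k\to\infty$, then $a^k-\pi_{l_k}a^k\to0$ weakly in $E_\lambda$.
\item[(b)] If $T$ is weakly compact, then $W_\lambda$ is relatively weakly compact in $E_\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the compact space $(\nn\cup\{\infty\})\times(B_{Y^*},w^*)$. The formula $h_a(m,y^*)=y^*(\sum_{i\le m}a_iy_i)$ defines a linear isometry $a\mapsto h_a$ of $E_\lambda$ into the continuous functions on this space. So it is enough to check weak convergence of bounded sequences pointwise. Given $a^k\in W_\lambda$, write $a^k=(x_k^{**}(x_i^*))_{i\le n_k}$ with $x_k^{**}\in B_{X^{**}}$. Then
\begin{equation}\label{hformula}
h_{a^k}(m,y^*)=x_k^{**}\big(T^*_{\min(m,n_k)}y^*\big).
\end{equation}

(a) The function associated with $a^k-\pi_{l_k}a^k$ has modulus at most $\sup_{n>l_k}\|T_n^*y^*-T_{l_k}^*y^*\|$ at $(m,y^*)$. This tends to $0$ by (E2).

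(b) We find a weakly convergent subsequence of $(a^k)$. Each $K_n$ is compact, so we may assume that $n_k\to\infty$. We may also assume that $a_i=\lim_kx_k^{**}(x_i^*)$ exists for each $i$. Let $x^{**}$ be a weak$^*$ cluster point of $(x_k^{**})$. Then $x_k^{**}\to x^{**}$ pointwise on the closed span of $(x_i^*)$, which contains $T^*Y^*$ by (E2).

The sums $\sum_{i\le m}a_iy_i=T_m^{**}x^{**}$ converge in norm by (E3). Hence $((a_i)_{i\le m})_m$ converges in $E_\lambda$ to some $a$, and $h_a(m,y^*)=x^{**}(T_m^*y^*)$ for all $m\le\infty$, where $T_\infty=T$. By (\ref{hformula}), $h_{a^k}(m,y^*)\to h_a(m,y^*)$ for finite $m$. This also holds for $m=\infty$, because $T_{n_k}^*y^*\to T^*y^*$ in norm.
\end{proof}

The next lemma provides approximations which depend on the operator in a Borel way. Their values need not lie in the range space of the operator.

\begin{lem}\label{model}
Let $\Theta$ be a standard Borel space and let $p\mapsto T^p$ be a Borel map from $\Theta$ to $\llll$ such that each $(T^p)^*$ has separable range. There are finite rank operators $G_n^p:\ell_1\to C(2^\nn)$ with the following properties.
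\begin{itemize}
\item[(a)] The map $p\mapsto G_n^pe_k$ is Borel for all $n$ and $k$.
\item[(b)] $G_n^p\to\widehat{T^p}$ and $(G_n^p)^*\to(\widehat{T^p})^*$ strongly.
\item[(c)] If $T^p$ is weakly compact, then $(G_n^p)^{**}\to(\widehat{T^p})^{**}$ strongly.
\end{itemize}
\end{lem}

\begin{proof}
Put $w_k^p=\widehat{T^p}e_k$. Identify $2^\nn$ with the Cantor subset of $[0,1]$, and let
$$\rho_p(t,t')=|t-t'|+\sup_k|w_k^p(t)-w_k^p(t')|=|t-t'|+\|(\widehat{T^p})^*(\delta_t-\delta_{t'})\|.$$
This is a bounded metric which is Borel in $(p,t,t')$. By the first formula its closed balls are closed in the usual topology, and by the second it is separable. So every nonempty closed set is covered by countably many closed sets of $\rho_p$-diameter at most $\ee$. By Baire's theorem, $\rho_p$ is a fragmentation.

Take $s_p$ from Theorem \ref{select}. Let $V_n(t)$ be the set of points of $2^\nn$ which agree with $t$ in the first $n$ coordinates, and put $r_n^p(t)=s_p(V_n(t))$. Since $V_n(t)$ decreases to $\{t\}$, we have $\rho_p(r_n^p(t),t)\to0$ for every $t$. The operators $Q_n^pf=f\circ r_n^p$ on $C(2^\nn)$ have finite rank, and they converge strongly to the identity by uniform continuity.

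Set $G_n^p=Q_n^p\widehat{T^p}$. Then (a) holds and $G_n^p\to\widehat{T^p}$ strongly. For a measure $\mu\in C(2^\nn)^*$, dominated convergence gives
$$\|(G_n^p)^*\mu-(\widehat{T^p})^*\mu\|=\sup_k\Big|\int(w_k^p\circ r_n^p-w_k^p)\,d\mu\Big|\le\int\rho_p(r_n^p(t),t)\,d|\mu|(t)\to0.$$
If $T^p$ is weakly compact, then $(\widehat{T^p})^{**}$ takes its values in $C(2^\nn)$ and $(G_n^p)^{**}=Q_n^p(\widehat{T^p})^{**}$. This gives (c).
\end{proof}

\begin{rem}
If the range space of $T^p$ is $C(2^\nn)$ itself, the operators $Q_n^pT^p$ show that $T^p$ is weakly approximable. So Theorem \ref{thmSD} contains \cite[Theorem 2]{BF}.
\end{rem}

\begin{prop}\label{analytic}
Let $\aaa\subset\llll$ be an analytic set of norm one operators whose adjoints have separable range. There is an analytic set $\Lambda\subset\Pi$ such that
\begin{itemize}
\item[(a)] every $\lambda\in\Lambda$ is the profile of an expansion of a member of $\aaa$, and
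\item[(b)] every weakly approximable $T\in\aaa$ has an expansion with profile in $\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a Polish space $\Theta$ and a Borel map $p\mapsto(T^p:X^p\to Y^p)$ of $\Theta$ onto $\aaa$. Take $G_n^p$ from Lemma \ref{model}, and let $\GG_l^p=\co\{G_n^p:n\ge l\}$. Let $\Gamma$ be the set of all $(p,(c_n),(y_n))\in\Theta\times(\rr^\nn)^\nn\times C(2^\nn)^\nn$ such that
\begin{itemize}
\item[(i)] for each $n$, $y_n$ is a norm one vector of $Y^p$ and $c_n=(x_n^*(d_k(X^p)))_k$ for some nonzero $x_n^*\in(X^p)^*$;
\item[(ii)] $T_n=\sum_{i\le n}x_i^*\otimes y_i$ has norm less than one for each $n$;
\item[(iii)] $\lim_n\dist(\widehat T_n,\GG_l^p)=0$ for each $l$, where the distance is in the operator norm.
\end{itemize}
The set $\Gamma$ is Borel. Indeed, the existence of $x_n^*$ is expressed as in (\ref{code}). We have $\widehat T_ne_k=\sum_{i\le n}c_i(k)y_i$, the norm of an operator on $\ell_1$ is a supremum over the vectors $e_k$, and rational convex combinations suffice to compute the distance in (iii).

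Each point of $\Gamma$ gives an expansion of $T^p$. To see this, note that by (iii), for $\xi\in\ell_1$ and every $l$,
$$\limsup_n\|\widehat T_n\xi-\widehat{T^p}\xi\|\le\sup_{n\ge l}\|G_n^p\xi-\widehat{T^p}\xi\|.$$
The same inequality holds for the adjoints and the second adjoints. So (E2) and (E3) follow from Lemma \ref{model}. The profile is a Borel function on $\Gamma$, since $K_n$ is the Hausdorff limit, as $m\to\infty$, of the finite sets $\{(c_i(k))_{i\le n}:k\le m\}$. Its range $\Lambda$ is therefore analytic and satisfies (a).

To prove (b), suppose that $T=T^p:X\to Y$ is weakly approximable, as witnessed by $(S_n)$. We omit the superscript $p$. By Lemma \ref{model}(b) and (\ref{kalton}), the sequence $(\widehat S_n-G_n)$ is weakly null in $\kkk(\ell_1,C(2^\nn))$. The functions $g_n=\max(|f_{S_n}|-1,0)$ on $\Omega=B_{X^{**}}\times B_{Y^*}$ are continuous and uniformly bounded, and they tend to $0$ pointwise because $|f_T|\le1$. Thus $(\widehat S_n-G_n,g_n)$ is weakly null in $\kkk(\ell_1,C(2^\nn))\oplus C(\Omega)$. By Mazur's theorem there are $R_n'\in\co\{S_j:j\ge n\}$ with
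$$\dist(\widehat{R_n'},\GG_n)\le1/n\quad\text{and}\quad\|R_n'\|\le1+1/n.$$
Put $R_0=0$ and $R_n=\frac n{n+2}R_n'$. Then
\begin{equation}\label{Rn}
\|R_n\|\le1-\tfrac1{n+2}\quad\text{and}\quad\dist(\widehat R_n,\GG_n)\le3/n\qquad(n\ge1).
\end{equation}
In particular $R_n\to T$ strongly. As $\|R_n\|<\|T\|$, we have $R_n\ne R_{n-1}$ for infinitely many $n$.

We now use Pe{\l}czy\'nski's splitting device \cite{P}. Whenever $R_n\ne R_{n-1}$, write $R_n-R_{n-1}=u_1+\dots+u_d$ with each $u_j$ of rank one. Choose $N>(n+2)\sum_j\|u_j\|$, and let the $n$th block be the list $u_1/N,\dots,u_d/N$ repeated $N$ times. Concatenating the blocks gives an infinite sequence of rank one operators, which we write as $x_i^*\otimes y_i$ with $\|y_i\|=1$. A partial sum which ends in the $n$th block is at distance less than $1/(n+2)$ from the segment $[R_{n-1},R_n]$. The sets $\GG_l$ are convex and decreasing, so (\ref{Rn}) gives (ii) and (iii). We have found a point of $\Gamma$ with first coordinate $p$.
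\end{proof}

\section{Analytic collections of expansions}

\begin{prop}\label{amalgam}
Let $\Lambda\subset\Pi$ be an analytic set of profiles of expansions. There is a space $Z$ with a monotone shrinking basis such that every operator having an expansion with profile in $\Lambda$ factors isometrically through $Z$. If each $\lambda\in\Lambda$ is the profile of an expansion of a weakly compact operator, then $Z$ is reflexive.
\end{prop}

\begin{proof}
We may assume that $\Lambda\neq\emptyset$. Fix a continuous map $\sigma\mapsto(y_n^\sigma,K_n^\sigma)_n$ of $\NN$ onto $\Lambda$, and write $E_\sigma$, $\|\cdot\|_\sigma$ and $W_\sigma$ for the objects associated with this profile.

\smallskip\noindent\emph{The tree.}
A \emph{cylinder of length $m$} is the set of all extensions in $\NN$ of a given sequence of length $m$. By continuity and (E1), for each $n$ every point of $\NN$ has a neighborhood in which any two points $\sigma,\tau$ satisfy
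\begin{itemize}
\item[(P1)] $\sum_{i\le n}\|y_i^\sigma-y_i^\tau\|\le1$;
\item[(P2)] the Hausdorff distance between $K_n^\sigma$ and $K_n^\tau$ in $\ell_1^n$ is at most $1/n$;
\item[(P3)] $\|\sum_{i\le n}a_iy_i^\tau\|\le1$ for all $a\in K_n^\sigma$.
\end{itemize}
Let $\uuu_0=\{\NN\}$. Let $\uuu_n$ consist of the maximal cylinders among those which have length at least $n$, lie in a member of $\uuu_{n-1}$, and satisfy (P1)--(P3) for this $n$. Each $\uuu_n$ is a countable partition of $\NN$.

Order $\ttt=\{(n,U):n\ge1,\ U\in\uuu_n\}$ by $(n,U)\preceq(n',U')$ if $n\le n'$ and $U'\subset U$. Let $\sigma[n]$ be the node $(n,U)$ with $\sigma\in U$, and call $\{\sigma[n]:n\in\nn\}$ the \emph{branch} of $\sigma$. Nested cylinders have a common point, so every chain in $\ttt$ lies on a branch. The set $\{n:\sigma[n]=\tau[n]\}$ is an initial segment of $\nn$. Its cardinality, denoted $\sigma\wedge\tau$, is finite when $\sigma\ne\tau$.

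Let $E$ be the completion of $c_{00}(\ttt)$ under
$$\|z\|=\sup\Big\{\Big\|\sum_{i\le m}z(\tau[i])\,y_i^\tau\Big\|:\tau\in\NN,\ m\in\nn\Big\}.$$
Enumerate $\ttt$ as $(\alpha_N)$ so that each node comes after its predecessors, and let $P_N$ be the restriction to $\{\alpha_1,\dots,\alpha_N\}$. This set meets each branch in an initial segment. Hence $\|P_N\|\le1$, and the unit vectors $(e_{\alpha_N})$ form a monotone basis of $E$.

For $a\in c_{00}$ put $J_\sigma a=\sum_ia_ie_{\sigma[i]}$. The sums which define $\|J_\sigma a\|$ have the form $\sum_{i\le n}a_iy_i^\tau$ with $n\le\sigma\wedge\tau$. By (P1),
$$\|J_\sigma a\|\le\|a\|_\sigma+\max_i|a_i|\le3\|a\|_\sigma,$$
so $J_\sigma$ extends to $E_\sigma$. If $a\in K_l^\sigma$, then (P3) at level $\min(n,l)$ shows that these sums have norm at most one. Thus
$$M=\bigcup_{\sigma\in\NN}J_\sigma(W_\sigma)\subset B_E.$$
Also $P_NJ_\sigma=J_\sigma\pi_{l(\sigma,N)}$, where $l(\sigma,N)\to\infty$ as $N\to\infty$ for each fixed $\sigma$. Hence $P_NM\subset M$. Let $W$ be the closed convex hull of $M$. It is symmetric, lies in $B_E$, and is invariant under each $P_N$.

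\smallskip\noindent\emph{Sequences in $M$.}
Call a bounded sequence $(v_k)$ in $c_{00}(\ttt)$ \emph{separated} if no branch meets the supports of two of its terms. Such a sequence satisfies $\|\sum c_kv_k\|\le\max_k|c_k|\sup_k\|v_k\|$, so it is weakly null.

\begin{claim}\label{decomp}
Every sequence in $M$ has a subsequence of the form $J_\sigma b^k+u_k+v_k$, where $\sigma\in\NN$ is fixed, $b^k\in W_\sigma$, $(u_k)$ converges in norm, and $(v_k)$ is separated.
\end{claim}

\begin{proof}
Let the sequence be $(J_{\sigma_k}a^k)$ with $a^k\in W_{\sigma_k}$. By diagonalizing, we may assume that each node lies on the branch of $\sigma_k$ either for all large $k$ or for only finitely many $k$. The nodes of the first kind form a chain, so they lie on the branch of some $\sigma$. If $\sigma_k=\sigma$ infinitely often, there is nothing more to prove.

Otherwise we may assume that $n_k=\sigma\wedge\sigma_k$ is always finite. The node $\beta_k=\sigma_k[n_k+1]$ is not on the branch of $\sigma$, so no node equals $\beta_k$ for infinitely many $k$. Pass to a subsequence along which the $\beta_k$ are distinct and $(n_k)$ is either constant or positive and strictly increasing. All proper predecessors of $\beta_k$ are on the branch of $\sigma$, so the $\beta_k$ are pairwise incomparable. Now
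$$J_{\sigma_k}a^k=J_\sigma\pi_{n_k}a^k+v_k,\qquad v_k=J_{\sigma_k}(a^k-\pi_{n_k}a^k).$$
The vector $v_k$ has norm at most $2$ and is supported on nodes $\succeq\beta_k$. Hence $(v_k)$ is separated.

If $(n_k)$ is constant, take $b^k=0$ and $u_k=J_\sigma\pi_{n_k}a^k$. This is a bounded sequence in a finite dimensional space, so a subsequence converges. Suppose instead that $n_k\to\infty$. We have $\pi_{n_k}a^k\in K_l^{\sigma_k}=\pi_lK_{n_k}^{\sigma_k}$ for some $l\le n_k$. By (P2) there is $b^k\in\pi_lK_{n_k}^\sigma\subset W_\sigma$ with $\|\pi_{n_k}a^k-b^k\|_{\ell_1}\le1/n_k$. Then $u_k=J_\sigma(\pi_{n_k}a^k-b^k)$ has norm at most $1/n_k$.
\end{proof}

We draw two conclusions. First,
\begin{equation}\label{tails}
\lim_N\ \sup_{w\in W}|e^*(w-P_Nw)|=0\qquad\text{for every }e^*\in E^*.
\end{equation}
The supremum may be taken over $M$. So it suffices to show that if $w_k\in M$ and $N_k\to\infty$, then $((I-P_{N_k})w_k)$ has a weakly null subsequence. Decompose a subsequence of $(w_k)$ as in Claim \ref{decomp}. Then $(I-P_{N_k})u_k\to0$ in norm, and $((I-P_{N_k})v_k)$ is separated. Finally,
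$$(I-P_{N_k})J_\sigma b^k=J_\sigma(b^k-\pi_{l(\sigma,N_k)}b^k)$$
is weakly null by Lemma \ref{single}(a). This proves (\ref{tails}).

Second, suppose that all the profiles come from weakly compact operators. By Claim \ref{decomp} and Lemma \ref{single}(b), every sequence in $M$ has a weakly convergent subsequence. By the theorems of Eberlein--\v{S}mulian and Krein, $W$ is weakly compact.

\smallskip\noindent\emph{Interpolation.}
Let $Z$ and $j:Z\to E$ be obtained from $W$ by Theorem \ref{dfjp}. By the preceding paragraph, $Z$ is reflexive in the weakly compact case.

Each $P_N$ is a contraction for each of the norms $\|\cdot\|_m$, and these are equivalent to the norm of $E$. Hence $P_N$ is a contraction on $Z$, and $P_Nz\to z$ in $Z$ by dominated convergence. Since the functionals in an expansion are nonzero, $K_n^\sigma$ contains some $a$ with $a_n\ne0$. Thus $a_ne_{\sigma[n]}=J_\sigma a-J_\sigma\pi_{n-1}a\in Z$. It follows that $(e_{\alpha_N})$ is a basis of $Z$.

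For every $m$ we have $B_Z\subset2^{m+1}W+2^{1-m}B_E$. So (\ref{tails}) gives, for $e^*\in E^*$,
$$\limsup_N\ \sup_{z\in B_Z}|e^*(z-P_Nz)|\le2^{2-m}\|e^*\|.$$
Therefore $P_N^*j^*e^*\to j^*e^*$ in $Z^*$. As $j^{**}$ is one-to-one, $j^*E^*$ is norm dense in $Z^*$, and the basis is shrinking.

We now renorm $Z$, taking as the new unit ball the closure in $Z$ of $\co(W\cup\|j\|^{-1}B_Z)$. This gives an equivalent norm for which the basis is monotone and
$$W\subset B_Z\subset B_E.$$

\smallskip\noindent\emph{Factorization.}
Let $(x_n^*,y_n^\sigma)$ be an expansion of $T:X\to Y$ whose profile is the one indexed by $\sigma$. For $x\in X$ the vectors $(x_i^*(x))_{i\le n}$ converge in $E_\sigma$, because $(T_nx)$ converges. Hence
$$Ax=\sum_{i=1}^\infty x_i^*(x)\,e_{\sigma[i]}$$
converges in $E$. If $x\in B_X$, the partial sums lie in $M$, and so $Ax\in W$. Thus $A:X\to Z$ has norm at most one. The map $z\mapsto\sum_iz(\sigma[i])y_i^\sigma$ on $c_{00}(\ttt)$ extends to a contraction from $E$ to $Y$. Let $B$ be its restriction to $Z$. Then $\|B\|\le1$ and $BAx=\lim_nT_nx=Tx$. Since $\|T\|=1$, the factorization is isometric.
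\end{proof}

\begin{proof}[Proof of Theorems \ref{thmW} and \ref{thmSD}]
The map $T\mapsto T/\|T\|$ is Borel on the nonzero members of $\llll$, so we may assume that the members of $\aaa$ have norm one. In both theorems their adjoints have separable range. Take $\Lambda$ from Proposition \ref{analytic} and then $Z$ from Proposition \ref{amalgam}. In the setting of Theorem \ref{thmW}, $Z$ is reflexive. The two propositions show that (b) implies (c), and clearly (c) implies (a). If $T=BA$ through a space with a shrinking basis, with basis projections $P_n$, then $(BP_nA)^*\to T^*$ strongly. So (a) implies (b).
\end{proof}

\begin{lem}\label{APlemma}
Let $T:X\to Y$ be a weakly compact operator between separable spaces. If $Y$ or $X^*$ has the approximation property, then $T$ is weakly approximable.
\end{lem}

\begin{proof}
Write $T=JA$ through a separable reflexive space $R$. Suppose that $Y$ has the approximation property. By Theorem \ref{lno} and the separability of $R$, there is a sequence of finite rank operators $J_n:R\to Y$ converging strongly to $J$. Since $A^{**}$ takes its values in $R$,
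$$x^{**}((J_nA)^*y^*)=y^*(J_nA^{**}x^{**})\to y^*(JA^{**}x^{**})=x^{**}(T^*y^*).$$
If $X^*$ has the approximation property, apply Theorem \ref{lno} to $A^*:R^*\to X^*$ instead. As $R$ is reflexive, the approximating operators are adjoints of finite rank operators $A_n:X\to R$. Then $(JA_n)^*\to T^*$ strongly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAP}]
Part (a) follows from Theorem \ref{thmW} and Lemma \ref{APlemma}.

For (b), suppose that a compact operator $T$ factors through a reflexive space with a basis. As above, $T$ is weakly approximable. By (\ref{kalton}) and Mazur's theorem, $T$ is a norm limit of finite rank operators. Now if $Y$ fails the approximation property, then some compact operator into $Y$ is not such a limit \cite[Theorem 1.e.4]{LT}. By the comment after Theorem \ref{dfjp}, we may take its domain to be separable. If $X^*$ fails the approximation property, then some compact operator defined on $X$ is not such a limit \cite[Theorem 1.e.5]{LT}, and we may replace its range space by the closure of its range.
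\end{proof}

\section{Factorization without a basis}

We write $C_1=(\sum H_n)_{\ell_1}$, where the $H_n$ are finite dimensional and every finite dimensional space is $2$-isomorphic to infinitely many of them. Every $\ell_1$-sum of a sequence of finite dimensional spaces is isomorphic to a complemented subspace of $C_1$. The first lemma is a variant of Johnson's factorization of approximable operators \cite{J1}.

\begin{lem}\label{countable}
Let $Y$ be separable and let $\ddd$ be a countable additive group of weakly compact operators from a Banach space $U$ to $Y$. There is a separable reflexive space $Z$ such that, for every operator $L:X\to U$, each operator in the norm closure of $\{VL:V\in\ddd\}$ factors through $Z$.
\end{lem}

\begin{proof}
Write each $V\in\ddd$ as $J_VA_V$ through a separable reflexive space $R_V$. Let $R_{V,m}$ be $R_V$ with the equivalent norm $\max(\|J_Vr\|,\|r\|/m)$. Let $Z$ be the $\ell_2$-sum of the spaces $R_{V,m}$, taken over all triples $(n,V,m)\in\nn\times\ddd\times\nn$.

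An operator $T$ in the closure can be written as $\sum_nV_nL$ with $V_n\in\ddd$ and $\|V_nL\|\le c4^{-n}$ for some $c>0$. For large enough $m_n$, the operator $A_{V_n}L:X\to R_{V_n,m_n}$ has norm at most $c4^{-n}$, while $J_{V_n}$ is a contraction on $R_{V_n,m_n}$. Using the summands indexed by $(n,V_n,m_n)$, put $Ax=(2^nA_{V_n}Lx)_n$ and $B(r_n)=\sum_n2^{-n}J_{V_n}r_n$. Then $T=BA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNo}]
(a)$\Rightarrow$(b). Bounded subsets of $\llll(Y,Y)$ are separable and metrizable in the strong operator topology, which agrees on them with uniform convergence on compact sets. So there is a countable group $\ddd$ of weakly compact operators on $Y$ which approximates the identity uniformly on compact sets. A compact operator $T$ into $Y$ lies in the norm closure of $\{VT:V\in\ddd\}$, and Lemma \ref{countable} applies.

(b)$\Rightarrow$(c) is trivial.

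(c)$\Rightarrow$(a). Let $Z$ be as in (c), and suppose that (a) fails. By the Hahn--Banach theorem and \cite[Proposition 1.e.3]{LT}, there are $y_i\in Y$ and $y_i^*\in Y^*$ with $y_i\to0$ and $\sum\|y_i^*\|<\infty$ such that
$$\sum_iy_i^*(y_i)=1,\qquad\sum_iy_i^*(Sy_i)=0\quad\text{for all weakly compact }S:Y\to Y.$$
Let $(B_l)$ be strongly dense in the unit ball of $\llll(Z,Y)$. Since $Z$ is reflexive, the dual of the projective tensor product $Z^*\widehat\otimes Y$ is $\llll(Y,Z)$, and $B_lL$ is weakly compact for every $L\in\llll(Y,Z)$. Hence $\sum_iB_l^*y_i^*\otimes y_i=0$ in $Z^*\widehat\otimes Y$. For all $l$ and $k$ we can therefore find $N(l,k)\ge k$ and an identity of finite sums in the algebraic tensor product,
\begin{equation}\label{tensor}
\sum_{i\le N(l,k)}B_l^*y_i^*\otimes y_i=\sum_rz^*_{l,k,r}\otimes v_{l,k,r},\qquad\sum_r\|z^*_{l,k,r}\|\le2^{-l-k},\quad\|v_{l,k,r}\|\le2^{-l-k}.
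\end{equation}
List all the $y_i$ and all the $v_{l,k,r}$ as one null sequence $(v_n)$, and let $F$ be its linear span. The identities (\ref{tensor}) hold in $Z^*\otimes F$.

Let $F_n$ be the span of $v_1,\dots,v_n$, with the absolutely convex hull of these vectors as its unit ball. The summation operator $T:(\sum F_n)_{\ell_1}\to Y$ is compact, since it maps the unit ball into the closed absolutely convex hull of $(v_n)$. By (c) we have $T=BA$ through $Z$, with $\|B\|\le1$.

We pass to a limit as in \cite{J2}. Let $A_n$ be the restriction of $A$ to the $n$th summand. For $v\in F$, the vectors $A_nv$ are defined for large $n$ and form a bounded sequence. Let $\tilde Av$ be their weak limit along a fixed free ultrafilter. Then $\tilde A:F\to Z$ is linear, $B\tilde Av=v$ for $v\in F$, and $\|\tilde Av_n\|\le\|A\|$ for all $n$. Applying the bilinear form $(z^*,v)\mapsto z^*(\tilde Av)$ to (\ref{tensor}) gives
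$$\Big|\sum_{i\le N(l,k)}y_i^*(B_l\tilde Ay_i)\Big|\le2^{-l-k}\|A\|.$$
Letting $k\to\infty$, we get $\sum_iy_i^*(B_l\tilde Ay_i)=0$ for every $l$. Now approximate $B$ strongly by operators $B_l$. Dominated convergence gives $0=\sum_iy_i^*(B\tilde Ay_i)=\sum_iy_i^*(y_i)=1$, a contradiction.

It remains to prove the last assertion. By Szankowski's theorem \cite{Sza}, there is a closed subspace $Y$ of $\ell_1$ whose identity cannot be approximated uniformly on compact sets by compact operators. Since $Y$ has the Schur property, it fails (a), and hence (c). The space $X=C_1\oplus Y$ also has the Schur property, so the weakly compact operators on $X$ are the compact ones. These form a Borel set, because $T$ is compact if and only if
$$\forall m\ \exists N\ \forall k\ \exists i\le N\quad\|Td_k(X)-Td_i(X)\|\le1/m.$$
Suppose that they all factor through a space $U$ with separable dual. Then so does every compact operator from $C_1$ to $Y$. Bounded sequences in $U$ have weakly Cauchy subsequences, so every operator from $U$ to $Y$ is compact. Moreover $\kkk(U,Y)$ is norm separable, since $B_{U^{**}}\times B_{Y^*}$ is metrizable. By Lemma \ref{countable}, with $L$ the identity, all operators from $U$ to $Y$ factor through one separable reflexive space. This gives (c), a contradiction.
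\end{proof}

\begin{rem}
We do not characterize the separable spaces $Y$ for which every analytic set of weakly compact operators into $Y$ factors through a separable reflexive space, with no basis required. The approximation property is sufficient, and condition (a) of Theorem \ref{thmNo} is necessary. That condition is also sufficient for sets of compact operators, and hence for all sets when $Y$ has the Schur property.
\end{rem}

\section{Applications}

We first describe all sets of operators, analytic or not, which factor through one reflexive space with a basis.

\begin{cor}\label{allsets}
A set $\mathcal S\subset\llll$ factors through one reflexive space with a basis if and only if its members are weakly approximable and $\mathcal S$ is contained in an analytic set of weakly compact operators.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thmW}. For necessity, it remains to see that the operators which factor through a given separable space $Z$ form an analytic set. A triple $(X,Y,(w_k))$ factors through $Z$ if and only if there are $(z_k)\in Z^\nn$ and $B\in\llll(Z,C(2^\nn))$ such that $(z_k)$ satisfies (\ref{code}), $B(Z)\subset Y$, and $Bz_k=w_k$ for all $k$. These conditions are Borel.
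\end{proof}

Recall from \cite{SW} that $Y$ is \emph{strongly weakly compactly generated} if there is a weakly compact set $G\subset Y$ such that, for every weakly compact $K\subset Y$ and $\ee>0$, we have $K\subset nG+\ee B_Y$ for some $n$. Examples include $L_1$ and the trace class operators on $\ell_2$. The case $Y=L_1$ of the next result is due to Antunes, Beanland and Braga \cite{ABB}.

\begin{cor}
Let $Y$ be separable. All weakly compact operators into $Y$ factor through one reflexive space with a basis if and only if $Y$ has the approximation property and the weakly compact operators from $\ell_1$ to $Y$ form an analytic set. In particular, this holds if $Y$ has the approximation property and is strongly weakly compactly generated.
\end{cor}

\begin{proof}
The two conditions are necessary by Theorem \ref{thmAP}(b) and the proof of Corollary \ref{allsets}. Conversely, assume that they hold, and take $Y\in SB$. An operator $T\in\llll$ with range space $Y$ is weakly compact if and only if $\widehat T:\ell_1\to Y$ is. Such operators therefore form an analytic subset of $\llll$, and Theorem \ref{thmW} and Lemma \ref{APlemma} apply. A weakly compact operator with nonseparable domain can first be factored through a separable reflexive space.

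If $Y$ is strongly generated by $G$, then by Grothendieck's criterion $T:\ell_1\to Y$ is weakly compact if and only if
$$\forall m\ \exists n\ \forall k\quad\dist(Te_k,nG)\le1/m.$$
This condition is Borel.
\end{proof}

Finally, for identity operators we obtain the reflexive case of Kurka's theorem \cite[Theorem 1.2]{Ku}, with the approximation property in place of a monotone basis.

\begin{cor}
Let $\mathcal C\subset SB$ be an analytic set of reflexive spaces with the approximation property. There is a reflexive space with a monotone basis which contains a $1$-complemented isometric copy of every $X\in\mathcal C$.
\end{cor}

\begin{proof}
The map $X\mapsto I_X\in\llll$ is Borel. By Theorem \ref{thmW} and Lemma \ref{APlemma}, there is one such space through which each $I_X$ factors as $BA$ with $A$ and $B$ contractions. Then $A$ is an isometry, and $AB$ is a contractive projection onto $A(X)$.
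\end{proof}

\end{document}
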